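\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nn}{\mathfrak n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Level spacings of radial Schr\"odinger operators]{Level spacings of radial Schr\"odinger operators with power-law and concave potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
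\keywords{Level spacing, power-law potentials, Hadamard factorization, exact quantization.}

\begin{abstract}
We prove that the spacing of consecutive $s$-wave levels in a power-law potential with exponent $\nu>-2$ increases strictly with the radial quantum number if $\nu>2$ and decreases strictly if $\nu<2$, the logarithmic potential included. This settles the power-law case of a conjecture arising from the work of Martin, Richard, and Taxil. For $\nu\le 6$ the result holds at every angular momentum, whereas for $\nu>11$ it fails at large angular momenta. The proof uses Hadamard factorizations to construct exact counting functions whose curvature has a fixed sign.

The same method applies to the quartic anharmonic oscillator. We also disprove two conjectures of Martin, according to which the $s$-wave spacings and the wave functions at the origin should decrease for every concave potential.
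\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the distance between consecutive eigenvalues of a radial Schr\"odinger operator changes as one moves up the spectrum. The harmonic oscillator has equally spaced levels, and one expects growing spacings for steeper power laws and shrinking spacings for flatter ones. The Bohr--Sommerfeld rule predicts as much. However, the assertion is an inequality for \emph{every} second difference of the exact spectrum, and asymptotic formulas do not reach the low levels.

Our approach is to construct an \emph{exact counting function}, that is, a smooth function of the energy whose values at the eigenvalues form an arithmetic progression, and to determine the sign of its second derivative. The counting functions we use are arguments of entire functions of finite order along rays in the complex plane. The Hadamard factorization then turns information about zeros into information about curvature.

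We first describe the problem and its history. The results are stated in Section \ref{Sect:Results}.

\subsection{Motivation via quarkonium spectra}

For real $\ell\ge-1/2$, consider the Friedrichs extension in $L^2((0,\infty))$ of
\begin{equation}\label{radial}
-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+V(r).
\end{equation}
We denote its eigenvalues below the essential spectrum by $E_0<E_1<\cdots$ and its normalized real eigenfunctions by $u_n$. The states with $\ell=0$ are called $s$-waves. Our main examples are the power-law potentials
\[
V_\nu(r)=r^\nu\quad(\nu>0),\qquad V_0(r)=\ln r,\qquad V_\nu(r)=-r^\nu\quad(-2<\nu<0).
\]

Potential models of heavy quark systems have led to many rigorous inequalities for \eqref{radial}; see \cite{GM97,QR79}. There are general theorems on the order of the levels \cite{BGM84} and on the spacing of the ground states as $\ell$ varies \cite{CM87}. Much less is known about the spacing as $n$ varies. Our account follows Martin's survey \cite[Sects.~3, 4]{Ma07}.

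The Coulomb and oscillator spectra are explicit, and for the linear potential the $s$-wave spacings decrease by Sturm's comparison theorem for the Airy function. Martin, Richard, and Taxil \cite{MRT90} treated small perturbations of the harmonic oscillator. In that regime the $s$-wave spacings increase or decrease according to the sign of
\begin{equation}\label{Z}
Z(V)=\frac{d}{dr}\,r^5\frac{d}{dr}\,\frac1r\frac{dV}{dr}.
\end{equation}
It is conjectured that this criterion remains valid beyond perturbation theory for monotone $V$. Note that $Z(V_\nu)$ has the sign of $\nu-2$. The survey singles out the following unproved statements, all for $\ell=0$:
\begin{itemize}
\item[(A)] For $V_\nu$, the spacings $E_{n+1}-E_n$ increase if $\nu>2$ and decrease if $\nu<2$.
\item[(B)] For every increasing concave $V$, the spacings decrease.
\item[(C)] For every increasing concave $V$, the numbers $u_n'(0)^2$ decrease.
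\end{itemize}
Statement (A) is supported there by numerical tests, and (B) by the WKB approximation. The first inequality in (C), which compares $n=0$ with $n=1$, was proved in \cite{Ma77}. To our knowledge, all three statements have remained open.

\subsection{Summary of the main results}\label{Sect:Results}

Our first result is that (A) is true.

\begin{theorem}\label{Main}
Let $\ell=0$ and $V=V_\nu$. Then, for all $n\ge1$,
\begin{align*}
E_{n+1}-E_n&>E_n-E_{n-1}\quad\text{if }\nu>2,\\
E_{n+1}-E_n&<E_n-E_{n-1}\quad\text{if }-2<\nu<2.
\end{align*}
\end{theorem}

We obtain it as a special case of a theorem that allows other angular momenta, and hence other space dimensions.

\begin{theorem}\label{MainL}
Let $\ell\ge-1/2$ and $V=V_\nu$.\\[1mm]
$(i)$ If $-2<\nu<2$, then $(E_n)$ is strictly concave. Moreover, for $0<\nu<2$ the sequence $(E_n^\tau)$ with $\tau=1+\frac{2-\nu}{12\nu}$ is concave, and for $\nu=0$ the sequence $(e^{E_n/6})$ is concave.\\[1mm]
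$(ii)$ If $2<\nu\le6$, then $(E_n)$ is strictly convex.\\[1mm]
$(iii)$ If $\nu>6$ and $\ell+\frac12\le\frac{4(\nu+2)}{\nu+10}$, in particular if $\ell\in\{0,1\}$, then $(E_n)$ is strictly convex.
\end{theorem}

For large exponents some restriction on $\ell$ is necessary: Proposition \ref{LargeL} shows that convexity fails when $\nu>11$ and $\ell$ is large. The method is not limited to homogeneous potentials, as the next result shows.

\begin{theorem}\label{Quartic}
Let $\ell=0$ and $V(r)=r^4+gr^2$ with $g\ge0$. Then $(E_n)$ is strictly convex.
\end{theorem}

In contrast, (B) and (C) are false. They fail together, along arbitrarily long stretches of the spectrum, for potentials with just two slopes.

\begin{theorem}\label{Counter}
Let $0<\varepsilon<1$ and $K\in\N$. Take $\ell=0$ and the increasing concave potential
\[
V(r)=\min\{r,\ a+\varepsilon(r-a)\}.
\]
For every sufficiently large $a$, there are $K$ consecutive indices $n$ for which
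\[
E_{n+1}-E_n>E_n-E_{n-1}\qquad\text{and}\qquad u_{n+1}'(0)^2>u_n'(0)^2 .
\]
\end{theorem}

The conjecture for general monotone $V$ with $Z(V)$ of one sign is not settled here; see Open Problem \ref{ProbZ}.

Several tools in the proofs come from earlier work. Rotated solutions and their functional relations go back to Sibuya \cite{Si75}. For $\nu>2$, the first of our counting functions is the one in Voros' exact quantization scheme \cite{Vo94}; see also \cite{Av04}, and \cite{BLZ01,DT99} for the relation with integrable models. The reality argument in Lemma \ref{Zeros} iterates an argument of Shin \cite{Sh05}, in the form given by Eremenko \cite{Er}, which builds on \cite{DDT01}. Formula \eqref{NLIE} is a real-variable version of the nonlinear integral equation of \cite{DdV92,KBP91}, which was connected with power-law spectra in \cite{DT99}. Our contribution is to extract from these structures a sign for the curvature that is valid down to the ground state.

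\subsection{Notation}
\begin{itemize}
\item A sequence $(X_n)_{n\ge0}$ is convex (concave) if $X_{n+1}-2X_n+X_{n-1}\ge0$ ($\le0$) for all $n\ge1$. It is strictly so if all these inequalities are strict.
\item $W(f,g)=fg'-f'g$ and $\sinc t=(\sin t)/t$.
\item The letter $C$ denotes positive constants that may change from line to line.
\end{itemize}
We repeatedly use the following fact, which is immediate from comparing the slopes of chords. If $(X_n)$ is increasing and $N(X_{n+1})-N(X_n)=1$ for all $n$, then strict concavity (convexity) of the function $N$ implies strict convexity (concavity) of $(X_n)$.

\subsection{Outline of paper}
\begin{itemize}
\item Section \ref{Sect:Back} reduces all power laws to one equation and introduces its characteristic function.
\item Section \ref{Sect:Count} constructs the counting functions and proves Theorems \ref{Main} and \ref{MainL}.
\item Section \ref{Sect:Appl} treats the anharmonic oscillator and large angular momenta.
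\item Section \ref{Sect:Ex} contains the concave counterexamples.
\item Appendix \ref{App} proves an asymptotic statement needed in Section \ref{Sect:Soft}.
\end{itemize}

\section{Background on the characteristic function}\label{Sect:Back}

For $0<\beta<1$ and $p\ge0$, consider the equation
\begin{equation}\label{ODE}
w''=P(x)w,\qquad P(x)=e^{2x}-ze^{2\beta x}+p^2 .
\end{equation}
Its solutions are entire in $x$. Let $z_0<z_1<\cdots$ be the values of $z$ for which some solution is principal at both ends of the real line.

Put $u(r)=r^{1/2}w(x)$ in the eigenvalue equation for \eqref{radial} with $V=V_\nu$. Take $e^x=\beta r^{1/\beta}$ if $\nu>0$, and $e^x=|E|^{1/2}r$ if $\nu<0$. The Friedrichs condition selects the principal solution at $r=0$, so we obtain
\begin{align}
E_n&=\beta^{2\beta-2}z_n,&\beta&=\tfrac{2}{\nu+2},&p&=\beta\big(\ell+\tfrac12\big)&&(\nu>0),\label{pos}\\
E_n&=-z_n^{-1/\beta},&\beta&=\tfrac{\nu+2}{2},&p&=\ell+\tfrac12&&(-2<\nu<0).\label{neg}
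\end{align}
We abbreviate
\[
\kappa=2-2\beta,\qquad\omega=e^{i\pi\beta}.
\]
Until Section \ref{Sect:Proof} we exclude countably many parameters.

\begin{hypothesis}\label{Hyp}
The number $1/\kappa$ is not an integer.
\end{hypothesis}

This is automatic for $\beta<1/2$, and it excludes $\beta=1/2$.

The principal solution at $-\infty$ is
\begin{equation}\label{phi}
\varphi(x,z)=e^{px}\sum_{k,l\ge0}c_{kl}(-z)^ke^{2(\beta k+l)x}.
\end{equation}
Here $c_{00}=1$ and $4(\beta k+l)(\beta k+l+p)c_{kl}=c_{k-1,l}+c_{k,l-1}$, coefficients with a negative index being zero. Induction gives $\sum_{k+l=m}c_{kl}\le(2\beta^2)^{-m}(m!)^{-2}$. Thus $\varphi$ and $\varphi'$ are entire in $z$ of order at most $1/2$, and continuous in $p$.

At $+\infty$ we use the Liouville--Green normalization. Set $f=e^{2x}(1-ze^{-\kappa x})$ and
\[
S(x,z)=\sum_{k\ge0}\binom{1/2}{k}\frac{(-z)^ke^{(1-\kappa k)x}}{1-\kappa k},\qquad|ze^{-\kappa x}|<1,
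\]
so that $S'=f^{1/2}$.

\begin{lemma}\label{LG}
Equation \eqref{ODE} has a solution $w(x,z)$, entire in $(x,z)$ and jointly continuous in $(x,z,p)$, such that
\begin{equation}\label{asym}
w=f^{-1/4}e^{-S}\big(1+O(e^{-\Re x})\big),\qquad w'=-f^{1/4}e^{-S}\big(1+O(e^{-\Re x})\big)
\end{equation}
as $\Re x\to\infty$ with $|\Im x|\le3\pi/4$. It is real for real $x$ and $z$. For each $x\in\C$, the functions $w(x,\cdot)$ and $w'(x,\cdot)$ have order at most $1/\kappa$.
\end{lemma}

\begin{proof}
Let $R\ge2$, $|z|\le R$, and $x_R=\kappa^{-1}\ln(10R)$. In the half-strip $\Re x\ge x_R$, $|\Im x|\le3\pi/4$, we have $|\arg S'-\Im x|<1/10$. From any point of this half-strip, move vertically until $|\Im x|\le\pi/4$, then diagonally to the right until the real axis is reached, and then along that axis to $+\infty$. The function $\Re S$ increases along this path. Moreover,
\[
f^{-1/4}(f^{-1/4})''-p^2f^{-1/2}=O(e^{-\Re x}),
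\]
uniformly in $R$ and $z$, and locally uniformly in $p$.

The Liouville--Green theorem \cite[Ch.~6, Thm.~11.1]{Ol97} therefore gives \eqref{asym} throughout the half-strip, with the same uniformity. Its successive approximations converge uniformly, which gives the stated dependence on $z$ and $p$. Since \eqref{asym} determines $w$ uniquely, $w$ is independent of $R$ and real for real arguments.

At $x=x_R$ we obtain $|w|+|w'|\le\exp(CR^{1/\kappa})$. A fixed point of $\C$ is joined to $x_R$ by a segment of length $O(\ln R)$ on which $|P|\le CR^{2/\kappa}$. Gr\"onwall's inequality for $R^{1/\kappa}|w|+|w'|$ gives the bound $\exp(CR^{1/\kappa}\ln R)$ at that point.
\end{proof}

\begin{remark}
Lemma \ref{LG} is a version of Sibuya's construction \cite{Si75}; see \cite{DM25} for noninteger powers. The general relation between the normalization of a principal solution and its order in $z$ is studied in \cite{FPS26}.
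\end{remark}

The characteristic function
\[
D(z)=W\big(w(\cdot,z),\varphi(\cdot,z)\big)
\]
is real entire, of order at most $1/\kappa$. We have $D(0)>0$, because for $z=0$ both solutions are positive, $w$ decreases, and $\varphi$ increases. If $D(z)=0$, integration by parts gives $\int_\R(|\varphi'|^2+P|\varphi|^2)\,dx=0$. Hence $z$ is real and
\[
z>z_*:=\inf_{x\in\R}e^{-2\beta x}(e^{2x}+p^2)\ge0 .
\]
The zeros of $D$ are thus the numbers $z_n$. They are simple, since Green's formula gives
\begin{equation}\label{Dprime}
D'(z_n)=-\int_\R e^{2\beta x}w(x,z_n)\varphi(x,z_n)\,dx .
\end{equation}
By Hurwitz's theorem each $z_n$ depends continuously on $p$.

The rotated functions
\[
w_j(x,z)=w(x-i\pi j,\omega^{2j}z),\qquad j\in\Z,
\]
also solve \eqref{ODE}. Since $S(x-i\pi,\omega^2z)=-S(x,z)$, evaluating \eqref{asym} on $\Im x=\pi/2$ gives $W(w_0,w_1)=2i$. Define $T_k(\omega^kz)=W(w_0,w_k)/(2i)$. Shifting $x$ and using \eqref{phi}, we find
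\begin{equation}\label{Wr}
W(w_j,w_k)=2iT_{k-j}(\omega^{j+k}z),\qquad W(w_j,\varphi)=e^{i\pi jp}D(\omega^{2j}z),\qquad T_1=1 .
\end{equation}
The functions $T_k$ are entire of order at most $1/\kappa$. They are real on $\R$ because $\overline{w_j(x,z)}=w_{-j}(\bar x,\bar z)$.

The linear relation between the three solutions $w_{-j},w_0,w_j$ reads
\[
T_{2j}(z)w_0=T_j(\omega^{-j}z)w_j+T_j(\omega^jz)w_{-j}.
\]
Taking its Wronskian with $\varphi$ yields
\begin{equation}\label{TQ}
T_{2j}(z)D(z)=2\Re\big[e^{i\pi jp}D(\omega^{2j}z)T_j(\omega^{-j}z)\big],\qquad z\in\R .
\end{equation}
In particular, $T_2(0)=2\cos\pi p$. For $z=0$ we therefore have $w_{k+1}+w_{k-1}=2\cos(\pi p)w_k$, and so
\begin{equation}\label{T0}
T_k(0)=\frac{\sin\pi kp}{\sin\pi p},
\end{equation}
understood as a limit when $p$ is an integer.

\section{Construction of convex and concave counting functions}\label{Sect:Count}

\subsection{The basic counting function}

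Let $L$ be the branch of $\ln(D/D(0))$ on $\C\setminus[z_0,\infty)$ with $L(0)=0$. For $z\ge0$ put
\[
N(z)=-\frac1\pi\Im L(\omega^2z),\qquad\nn(z)=\#\{n:z_n<z\}.
\]
The case $j=1$ of \eqref{TQ} becomes
\begin{equation}\label{cos}
T_2(z)D(z)=2|D(\omega^2z)|\cos\pi(N(z)-p).
\end{equation}
To use $N$ as a counting function, we must rule out zeros of $T_2$ between the eigenvalues. We do so with the Green transform of Hille \cite{Hi76}.

\begin{lemma}\label{Tpos}
If $z>z_*$, then $T_2(z)>0$.
\end{lemma}

\begin{proof}
For real $x$ we have $T_2(z)=\Im(\overline{w_1}w_1')$. Let $\Pi$ be a primitive of $P$ that is real on $\R$. Along any path,
\begin{equation}\label{Green}
d\,\Im(\overline{w_1}w_1')=-|w_1'|^2\,d\,\Im x+|w_1|^2\,d\,\Im\Pi .
\end{equation}
We construct a path from the real axis to $+\infty+5\pi i/8$ along which $\Im x$ is nondecreasing and $\Im\Pi$ is nonincreasing.

For $0\le y<\pi/2$ we have $\Im\Pi(t+iy)=yP_y(t)$, where
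\[
P_y(t)=e^{2t}\sinc2y-ze^{2\beta t}\sinc2\beta y+p^2 .
\]
Concavity of $\ln\sinc$ on $[0,\pi)$ gives $\sinc2\beta y\ge(\sinc2y)^\beta$, and hence
\[
P_y(t)\le P\big(t+\tfrac12\ln\sinc2y\big).
\]
Since $z>z_*$, the function $P$ is negative somewhere on $\R$, and so is $P_y$. Also, $P_y$ has exactly one critical point and tends to $+\infty$ as $t\to\infty$. Its largest zero $t(y)$ is therefore simple and smooth in $y$. The last inequality shows that $t(y)\to\infty$ as $y\uparrow\pi/2$.

Follow the curve $t(y)+iy$, on which $\Im\Pi=0$, up to a height $y_1\in(3\pi/8,\pi/2)$. Continue vertically to height $5\pi/8$, and then horizontally to the right. If $y_1$ is close to $\pi/2$, the term $e^{2x}$ dominates $P$ on the last two pieces. Thus $\Re P<0$ on the vertical piece and $\Im P<0$ on the horizontal one, as required.

By \eqref{asym}, $\overline{w_1}w_1'$ tends to zero at the far end of the path. Integrating \eqref{Green} proves the claim.
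\end{proof}

\begin{proposition}\label{Quant}
We have $N(z_n)=n+p+\frac12$ for all $n\ge0$, and
\begin{equation}\label{saw}
|N(z)-\nn(z)-p|\le\tfrac12,\qquad z>z_* .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cos} and Lemma \ref{Tpos}, the points of $(z_*,\infty)$ at which $N-p\in\Z+\frac12$ are exactly the $z_n$. At such a point $\varphi=cw$ with a real $c\ne0$. Then \eqref{Wr} gives $e^{i\pi p}D(\omega^2z_n)=-2ic$, that is,
\[
|D(\omega^2z_n)|\sin\pi(N(z_n)-p)=2c .
\]
Differentiating \eqref{cos} and using \eqref{Dprime}, we obtain
\[
N'(z_n)=\frac{T_2(z_n)}{4\pi}\int_\R e^{2\beta x}w(x,z_n)^2\,dx>0 .
\]
All crossings are thus upward, and both assertions hold with $p$ replaced by $p+m$ for some integer $m$. This integer equals $N(z_0)-p-\frac12$, which is continuous in $p$, so it does not depend on $p$. For $p=0$ we have $z_*=0$ and $N(0)=0$, which forces $m=0$.
\end{proof}

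\subsection{The case $\beta<1/2$}

Here $1/\kappa<1$, so $D$ and the $T_k$ are Hadamard products of genus zero. Set
\[
A_\alpha(t)=\frac1\pi\arg(1+te^{i\alpha}),\qquad A_\alpha'(t)=\frac{\sin\alpha}{\pi(1+2t\cos\alpha+t^2)},\qquad t\ge0 .
\]
For $0<\alpha<\pi$ this function is strictly increasing. For $0<\alpha\le\pi/2$ it is also strictly concave. The product formula for $D$ gives
\begin{equation}\label{Bethe}
N(z)=\sum_{n\ge0}A_{\pi(1-2\beta)}(z/z_n).
\end{equation}
Thus $N$ is strictly concave when $1/4\le\beta<1/2$. For smaller $\beta$ the terms in \eqref{Bethe} are no longer concave. We then use \eqref{TQ} with a larger $j$, which requires the location of the zeros of $T_j$.

\begin{lemma}\label{Zeros}
Let $\beta<1/2$, $k\ge1$, $k\beta<1$, and $kp<1$. Then all zeros of $T_k$ are real and negative.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$ and $T_k(\zeta)=0$. For $z=\omega^{-k}\zeta$ we then have $w_k=cw_0$ with $c\ne0$. Taking Wronskians with $w_1$, $w_{k-1}$, and $\varphi$ gives
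\begin{equation}\label{three}
T_{k-1}(\omega\zeta)=-c,\qquad T_{k-1}(\omega^{-1}\zeta)=-1/c,\qquad|D(\omega^k\zeta)|=|c|\,|D(\omega^{-k}\zeta)| .
\end{equation}
For real $t\ne0$,
\[
|1-e^{i\alpha}\zeta/t|^2-|1-e^{-i\alpha}\zeta/t|^2=\frac{4}{t}\sin\alpha\,\Im\zeta .
\]
Suppose that $\Im\zeta>0$. Applying this identity to the negative zeros of $T_{k-1}$, with $\alpha=\pi\beta$, gives $|c|\le1$. Applying it to the positive zeros of $D$, with $\alpha=\pi k\beta$, gives $|D(\omega^k\zeta)|>|D(\omega^{-k}\zeta)|$. This contradicts \eqref{three}. Since $T_k$ is real entire, all its zeros are real.

It remains to exclude $\zeta\ge0$. First let $k=2$, so that $p<1/2$. By Lemma \ref{Tpos} we may assume $\zeta\le z_*$. Then \eqref{Bethe} and Proposition \ref{Quant} give $0\le N(\zeta)<p+\frac12$. The cosine in \eqref{cos} is therefore positive, a contradiction.

Now let $k\ge3$. Since $\Re\omega>0$ and the zeros of $T_{k-1}$ are negative, \eqref{three} gives
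\[
1=|T_{k-1}(\omega\zeta)T_{k-1}(\omega^{-1}\zeta)|\ge T_{k-1}(0)^2 .
\]
But $T_{k-1}(0)>1$ by \eqref{T0}, because $k\ge3$ and $kp<1$.
\end{proof}

\begin{proposition}\label{Hard}
Let $\beta<1/2$.\\[1mm]
$(i)$ Suppose that $j\in\N$ satisfies $1/4\le j\beta<1/2$, and that $j=1$ or $jp<1$. Then $(z_n)$ is strictly convex.\\[1mm]
$(ii)$ For every $p\ge0$, the sequence $(-z_n^{-1/\beta})$ is strictly concave.
\end{proposition}

\begin{proof}
$(i)$ For $j=1$ this follows from \eqref{Bethe} and Proposition \ref{Quant}. Suppose that $jp<1$. Then $T_j(0)>0$, and by Lemma \ref{Zeros} the zeros of $T_j$ can be written as $-t_m$ with $t_m>0$. Define
\[
N_j(z)=-\frac1\pi\arg\big[D(\omega^{2j}z)T_j(\omega^{-j}z)\big],\qquad z\ge0,
\]
using the continuous argument that vanishes at $z=0$. The two Hadamard products give
\[
N_j(z)=\sum_nA_{\pi(1-2j\beta)}(z/z_n)+\sum_mA_{\pi j\beta}(z/t_m).
\]
Both angles belong to $(0,\pi/2]$. Hence $N_j$ is strictly increasing and strictly concave.

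By \eqref{TQ}, the number $N_j(z_n)-jp-\frac12$ is an integer. It is continuous in $p\in[0,1/j)$, so it can be computed at $p=0$. In that case Lemma \ref{Zeros} applies with $k=2j$, and $T_{2j}$ has no zeros in $[0,\infty)$. By \eqref{TQ}, the $z_n$ are then all the positive solutions of $\cos\pi N_j=0$, so the integer equals $n$. Thus $N_j(z_n)=n+jp+\frac12$ for all $p\in[0,1/j)$, which proves $(i)$.

$(ii)$ Put $G(\theta)=N(e^\theta)$ and $\alpha=2\pi\beta$. By \eqref{Bethe},
\[
G'(\theta)=\frac1{2\pi}\sum_n\frac{\sin\alpha}{\cosh(\theta-\ln z_n)-\cos\alpha}.
\]
If $\alpha\ge\pi/2$, the quotient $|\sinh t|/(\cosh t-\cos\alpha)$ is at most $1$. If $\alpha\le\pi/2$, the Cauchy--Schwarz inequality bounds it by $1/\sin\alpha\le1/(4\beta)$. In both cases $|G''|<G'/\beta$. Therefore $N$ is a strictly convex function of $-e^{-\theta/\beta}=-z^{-1/\beta}$, and Proposition \ref{Quant} completes the proof.
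\end{proof}

\subsection{The case $\beta>1/2$}\label{Sect:Soft}

The Hadamard product for $D$ now contains exponential factors, whose degree tends to infinity as $\beta\uparrow1$. Instead of estimating the factors separately, we show that $N$ is a multiple of $z^{1/\kappa}$ plus a bounded, smoothed remainder.

\begin{proposition}\label{Soft}
Let $\beta>1/2$, assume Hypothesis \ref{Hyp}, and set $\sigma=(1+5\kappa)/6$. Then $(z_n^{\sigma/\kappa})$ is strictly concave for every $p\ge0$.
\end{proposition}

\begin{proof}
Note that $0<\kappa<\sigma<1$. The function $v=N-\nn$ is bounded on $(0,\infty)$ by \eqref{saw}. Write
\[
m=\inf v,\qquad M=\sup v,\qquad\gamma=\frac{1-\kappa}{2-\kappa}.
\]

\textbf{Step 1: a bounded harmonic function.} Let $d=\lfloor1/\kappa\rfloor$. By Hadamard's theorem, $L(z)$ is a polynomial of degree at most $d$ plus $\sum_nl(z/z_n)$, where
\[
l(t)=\ln(1-t)+\sum_{k=1}^dt^k/k,\qquad\sum_nz_n^{-d-1}<\infty .
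\]
We have $|\Im l(t)|\le C|t|^{d+1}$ on $\C\setminus[1,\infty)$. The same bound holds for $|l(t)|$ on closed sectors that omit the positive axis. Consequently
\begin{equation}\label{growth}
|\Im L(z)|\le C(1+|z|)^{d+1}
\end{equation}
on the slit plane, and $|L|$ satisfies the same estimate on such sectors.

Consider the harmonic function
\[
U(z)=\frac1\pi\Im\big[L(z)+L(e^{i\pi\kappa}z)\big],\qquad0<\arg z<\pi-\frac{\pi\kappa}2 .
\]
Since $\omega^2=e^{-i\pi\kappa}$, its boundary values on the positive axis equal $v$, except at the points $z_n$. On the other boundary ray, $z$ and $e^{i\pi\kappa}z$ are complex conjugates, so $U=0$ there.

By Lemma \ref{Ray}, $U$ is bounded on each interior ray, with one possible exception. Choose finitely many rays on which $U$ is bounded, dividing the sector into pieces of opening less than $\pi/(d+1)$. By \eqref{growth} and the Phragm\'en--Lindel\"of theorem, $U$ is bounded on each piece. The isolated boundary points $z_n$ are harmless, as $U$ is bounded near them.

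We may now apply the maximum principle in the whole sector. Seen from the ray $\arg z=\pi\kappa/2$, the positive axis has harmonic measure $1-\kappa/(2-\kappa)=2\gamma$. Hence
\begin{equation}\label{hbound}
2\gamma m\le h(\theta)\le2\gamma M,\qquad\text{where }h(\theta)=U\big(e^{\kappa(\theta+i\pi/2)}\big),\quad\theta\in\R .
\end{equation}

\textbf{Step 2: a representation of $N$.} The function
\[
F(\xi)=\frac1{2\pi i}\Big[L\big(e^{\kappa(\xi+i\pi)}\big)-L\big(e^{\kappa(\xi-i\pi)}\big)\Big]
\]
is holomorphic in a neighborhood of the strip $|\Im\xi|\le\pi/2$. Since $\kappa(d+1)<2$, it is $O(1+e^{2\Re\xi})$ in this strip. For real $\theta$,
\[
F(\theta)=N(e^{\kappa\theta}),\qquad F(\theta+i\pi/2)+F(\theta-i\pi/2)=h(\theta).
\]
Integrate
\[
F(\xi)\Big[\frac1{\sinh(\xi-\theta)}-\frac{e^\theta}{\sinh\xi}\Big]
\]
around the boundary of the strip. The bracket is $O(e^{-3\Re\xi})$ at the right end and $O(e^{\Re\xi})$ at the left end, so the residue theorem applies. It gives
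\begin{equation}\label{NLIE}
F(\theta)=be^\theta+(s*h)(\theta),\qquad s(t)=\frac1{2\pi\cosh t},
\end{equation}
where $b=F(0)-(s*h)(0)$. Since $\int_\R s=1/2$, \eqref{hbound} yields $\gamma m\le s*h\le\gamma M$. As $N$ tends to $+\infty$, it follows that $b>0$.

\textbf{Step 3: a bound for the remainder.} Write $z_0=e^{\kappa\theta_0}$. On $(0,z_0]$ we have $v=N$, so \eqref{NLIE} gives
\[
\gamma m\le v\le be^{\theta_0}+\gamma M\qquad\text{on }(0,z_0].
\]
On $(z_0,\infty)$, \eqref{saw} gives $-\frac12\le v\le p+\frac12=v(z_0)$. Therefore
\[
\tfrac12\le M\le be^{\theta_0}+\gamma M,\qquad m\ge\min\{\gamma m,-\tfrac12\}.
\]
Since $0<\gamma<1$, the second inequality implies $m\ge-\frac12\ge-M$. From \eqref{hbound} we conclude that
\begin{equation}\label{hsup}
|h|\le2\gamma M\le\frac{2\gamma}{1-\gamma}\,be^{\theta_0}=2(1-\kappa)\,be^{\theta_0}.
\end{equation}

\textbf{Step 4: the curvature.} We have $\|s''\|_{L^1}=4\max|s'|=1/\pi$. The function $s-s'=e^t/(2\pi\cosh^2t)$ vanishes at $\pm\infty$ and has a single critical point, at $\tanh t=1/2$. Hence $\|s''-s'\|_{L^1}=3\sqrt3/(4\pi)$. Both norms are less than $5/12$. By convexity of the norm, $\|s''-\sigma s'\|_{L^1}<5/12$.

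For $\theta\ge\theta_0$, \eqref{NLIE} and \eqref{hsup} now give
\[
F''(\theta)-\sigma F'(\theta)>(1-\sigma)be^\theta-\tfrac56(1-\kappa)be^{\theta_0}\ge0,
\]
because $1-\sigma=\frac56(1-\kappa)$. Thus, on $[z_0,\infty)$, $N$ is a strictly convex function of $e^{\sigma\theta}=z^{\sigma/\kappa}$. Proposition \ref{Quant} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{Main} and \ref{MainL}}\label{Sect:Proof}

It suffices to prove Theorem \ref{MainL}. We no longer assume Hypothesis \ref{Hyp}.

\emph{The case $\nu>2$.} We use \eqref{pos}. If $\nu\le6$, then $1/4\le\beta<1/2$, and Proposition \ref{Hard}$(i)$ applies with $j=1$. If $\nu>6$, take $j=\lceil1/(4\beta)\rceil$. Then
\[
\frac14\le j\beta<\frac14+\beta=\frac{\nu+10}{4(\nu+2)}<\frac12 .
\]
The assumption on $\ell$ gives $jp<1$, so the same proposition applies.

\emph{The case $0\le\nu<2$.} For $\nu>0$, \eqref{pos} gives $\kappa=2\nu/(\nu+2)$ and $\sigma/\kappa=\tau$. By Proposition \ref{Soft}, $(E_n^\tau)$ is concave for all but countably many $\nu\in(0,2)$.

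Fix $\ell$, and let $\mu_n(\nu)$ be the eigenvalues for the potential $(r^\nu-1)/\nu$, understood as $\ln r$ when $\nu=0$. These potentials are nondecreasing in $\nu$, and they depend continuously on $\nu$, locally uniformly in $r>0$. The min-max principle, with trial spaces in $C_0^\infty((0,\infty))$, shows that $\mu_n$ is nondecreasing and upper semicontinuous. Hence it is right-continuous on $[0,2)$. For $\nu>0$, scaling gives
\[
1+\nu\mu_n(\nu)=\nu^{\nu/(\nu+2)}E_n .
\]
Approaching an exceptional $\nu$ from above shows that $(E_n^\tau)$ is concave for every $\nu\in(0,2)$. As $\nu\downarrow0$ we have $\nu\tau\to1/6$, so $(1+\nu\mu_n(\nu))^\tau\to e^{\mu_n(0)/6}$. This limiting sequence is therefore concave too. Finally, $X\mapsto X^{1/\tau}$ and $X\mapsto6\ln X$ are strictly increasing and strictly concave. Hence $(E_n)$ is strictly concave.

\emph{The case $-2<\nu<0$.} We use \eqref{neg}. For $\nu<-1$, apply Proposition \ref{Hard}$(ii)$. For $\nu=-1$, the levels are $-\frac14(n+\ell+1)^{-2}$. For $\nu>-1$ we have $\beta>1/2$. By \eqref{pos}, $(z_n)$ is then a positive multiple of the spectrum for the exponent $2/\beta-2\in(0,2)$ and the angular momentum $p/\beta-\frac12$. It is concave by the preceding case. Since $z\mapsto-z^{-1/\beta}$ is strictly increasing and strictly concave, $(E_n)$ is strictly concave. \qed

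\section{Further applications}\label{Sect:Applications}\label{Sect:Appl}

\subsection{The quartic anharmonic oscillator}

\begin{proof}[Proof of Theorem \ref{Quartic}]
By \cite[Chs.~2, 4]{Si75}, the equation $y''=(x^4+gx^2-E)y$ has solutions $y_0,y_1$, entire in $(x,E)$ and of order at most $3/4$ in $E$, such that
\begin{align*}
y_0&=x^{-1}e^{-x^3/3-gx/2}(1+o(1)),&&|\arg x|<\pi/2,\\
y_1&=x^{-1}e^{x^3/3+gx/2}(1+o(1)),&&|\arg x-\pi/3|<\pi/2,
\end{align*}
as $x\to\infty$ in closed subsectors. These formulas may be differentiated, so $W(y_0,y_1)=2$. For $\pi/6<\alpha<\pi/2$, integration by parts along $x=re^{i\alpha}$ gives
\begin{equation}\label{ray}
-\overline{y_1(0)}\,y_1'(0)=\int_0^\infty\Big[e^{-i\alpha}|y_1'|^2+\big(e^{5i\alpha}r^4+ge^{3i\alpha}r^2-Ee^{i\alpha}\big)|y_1|^2\Big]dr .
\end{equation}

Let $E>0$. With $\alpha=\pi/3$, the right-hand side has negative imaginary part. Thus $\Im y_1$ is a nontrivial solution on the real axis. Its Wronskian with the real solution $y_0$ vanishes, so it is a nonzero multiple of $y_0$. The eigenvalues are therefore exactly the $E>0$ for which $y_1(0,E)$ is real.

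Next, let $E\in\C$ be a zero of $y_1(0,\cdot)$. Take $\alpha=\pi/4$ in \eqref{ray}, divide by $e^{i\pi/4}$, and take real parts. This gives $\Re E<0$. The function $\eta(r)=y_1(ir)$ satisfies $\eta''=(E+gr^2-r^4)\eta$, $\eta(0)=0$, and $\Im(\bar\eta\eta')\to-1$ as $r\to\infty$. Hence $\Im E\int_0^\infty|\eta|^2\,dr=-1$, and $\Im E<0$.

All zeros $e_k$ of $y_1(0,\cdot)$ thus lie in the open third quadrant. There is at least one, since this function is nonconstant and of order less than one. Its Hadamard product gives
\[
-\frac1\pi\arg y_1(0,E)=\mathrm{const}+\sum_kA_{\alpha_k}(E/|e_k|),\qquad0<\alpha_k<\frac\pi2,\quad E>0 .
\]
This function is strictly increasing and strictly concave, and it takes integer values exactly at the eigenvalues.
\end{proof}

Theorems \ref{Main} and \ref{Quartic} confirm the criterion \eqref{Z} for the potentials they cover. The general case, formulated in \cite{Ma07}, remains.

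\begin{problem}\label{ProbZ}
Let $V$ be increasing, and suppose that $Z(V)$ has a fixed sign. Are the $s$-wave spacings monotone? In particular, do they decrease for $V(r)=r-a/r$ with $a>0$?
\end{problem}

\subsection{Large angular momenta}

\begin{proposition}\label{LargeL}
Let $V=V_\nu$ with $\nu>11$, and fix $n\ge1$. Then $E_{n+1}-2E_n+E_{n-1}<0$ for all sufficiently large $\ell$.
\end{proposition}

\begin{proof}
Define $\hbar$ by $\ell(\ell+1)=\nu/(2\hbar^2)$. After rescaling, \eqref{radial} is a positive multiple of
\[
-\hbar^2\frac{d^2}{dy^2}+Y(y),\qquad Y(y)=\frac{\nu}{2y^2}+y^\nu .
\]
The function $Y$ tends to infinity at both ends and has its unique minimum at $y=1$. Its derivatives $Y_k=Y^{(k)}(1)$ satisfy
\[
Y_2=\nu(\nu+2),\qquad Y_3=(\nu-5)Y_2,\qquad Y_4=(\nu^2-8\nu+27)Y_2 .
\]
At a unique nondegenerate minimum, the Rayleigh--Schr\"odinger series about the harmonic approximation is an asymptotic expansion of each fixed eigenvalue \cite{HS84,Si83}. The $n$th eigenvalue is thus
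\[
Y_0+\hbar\sqrt{2Y_2}\,\big(n+\tfrac12\big)+\hbar^2\Big[\frac{3Y_2Y_4-5Y_3^2}{24Y_2^2}\big(n+\tfrac12\big)^2+B\Big]+o(\hbar^2),
\]
with $B$ independent of $n$. Its second difference is $-\frac16(\nu-2)(\nu-11)\hbar^2+o(\hbar^2)$.
\end{proof}

\begin{problem}
Does Theorem \ref{MainL}$(ii)$ extend to all $2<\nu\le11$?
\end{problem}

\section{Examples: concave potentials with increasing spacings}\label{Sect:Ex}

A change of slope in the potential adds a small oscillating term to the counting function. This term is invisible in the leading WKB approximation, but it can determine the sign of the second derivative.

\begin{proof}[Proof of Theorem \ref{Counter}]
Set $x=r-a$ and write the energy as $a+t$. The potential becomes $\min\{x,\varepsilon x\}$, with a Dirichlet condition at $x=-a$. The solution that decays at $+\infty$ is
\[
\psi(x,t)=\begin{cases}\Ai\big(\varepsilon^{1/3}(x-t/\varepsilon)\big),&x\ge0,\\
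\varrho(t)\big[\cos\delta(t)\Ai(x-t)+\sin\delta(t)\Bi(x-t)\big],&x\le0.\end{cases}
\]
The smooth functions $\varrho>0$ and $\delta$ are fixed by matching at $x=0$, and they do not depend on $a$. We first show that $\delta''<0$ on some interval.

The function $\chi=(\partial_t+\partial_x)\psi$ is continuously differentiable in $x$, because the potential is continuous. For $x\ge0$ it equals $(1-1/\varepsilon)\psi'$. Evaluating $W(\psi,\chi)$ at $x=0$ from both sides, and using $W(\Ai,\Bi)=1/\pi$, we get
\begin{equation}\label{delta}
\delta'(t)=\pi\Big(\frac1\varepsilon-1\Big)\frac{Q}{\varrho^2},\qquad Q=\psi'(0)^2+t\psi(0)^2 .
\end{equation}
In particular, $\delta'>0$ for $t>0$. The matching conditions give
\[
\pi^{-2}\varrho^2=(\Ai^2+\Bi^2)\psi'(0)^2-2(\Ai\Ai'+\Bi\Bi')\psi(0)\psi'(0)+(\Ai'^2+\Bi'^2)\psi(0)^2,
\]
where all Airy functions are evaluated at $-t$. By \cite[Sects.~9.7, 9.8]{DLMF}, as $t\to\infty$,
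\begin{equation}\label{Airy}
\Ai^2+\Bi^2\sim\frac1{\pi t^{1/2}},\qquad2(\Ai\Ai'+\Bi\Bi')\sim\frac1{2\pi t^{3/2}},\qquad\Ai'^2+\Bi'^2\sim\frac{t^{1/2}}\pi,
\end{equation}
each with relative error $O(t^{-3})$. The leading asymptotics of $\Ai$ and $\Ai'$ also give
\[
\frac{2t^{1/2}\psi(0)\psi'(0)}{Q}=-\cos\Omega(t)+o(1),\qquad\Omega(t)=\frac{4t^{3/2}}{3\varepsilon}.
\]
Substituting these formulas into \eqref{delta}, we find
\[
\delta'(t)=\Big(\frac1\varepsilon-1\Big)\Big[t^{1/2}-\frac{\cos\Omega(t)}{4t}+o(t^{-1})\Big].
\]
Since $\varepsilon<1$, we can fix $\eta>0$ with $\sin\eta>\varepsilon\eta$. For a large integer $k$, define $t_-<t_+$ by $\Omega(t_\pm)=2\pi k-\pi/2\pm\eta$. Then
\[
\delta'(t_+)-\delta'(t_-)=\Big(\frac1\varepsilon-1\Big)\frac{\varepsilon\eta-\sin\eta+o(1)}{2t_-}<0 .
\]
Hence $\delta''<0$ on a compact interval $J\subset(0,\infty)$ of positive length, independent of $a$.

Let $\vartheta(y)$ be a continuous argument of $\Bi(-y)+i\Ai(-y)$. Then $1/\vartheta'(y)=\pi(\Ai^2+\Bi^2)(-y)$. By \eqref{Airy}, $\vartheta'(y)\sim y^{1/2}$ and $\vartheta''(y)\sim\frac12y^{-1/2}$ as $y\to\infty$. The eigenvalue condition $\psi(-a,t)=0$ is equivalent to
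\[
\Theta(t):=\vartheta(a+t)+\delta(t)\in\pi\Z .
\]
For large $a$ we have $\Theta''<0$ on $J$, while $\min_J\Theta'\to\infty$ as $a\to\infty$. Thus $J$ contains arbitrarily many consecutive eigenvalues $t_n=E_n-a$, and their spacings increase strictly.

Finally, the derivative of a Dirichlet eigenvalue with respect to the endpoint is given by $dt_n/da=-u_n'(0)^2$. Differentiating the eigenvalue condition therefore yields
\[
u_n'(0)^2=\Big(1+\frac{\delta'(t_n)}{\vartheta'(a+t_n)}\Big)^{-1}.
\]
On $J$, the function $\delta'$ is positive and strictly decreasing. For large $a$, the function $\vartheta'(a+\cdot)$ is positive and increasing there. Hence $u_n'(0)^2$ increases strictly along the eigenvalues in $J$.
\end{proof}

\begin{remark}
The corner of the potential is not essential. The functions $-k^{-1}\ln\big(e^{-kr}+e^{-k(a+\varepsilon(r-a))}\big)$ are real analytic, increasing, and strictly concave, and they converge uniformly to $V$ as $k\to\infty$. Each $E_n$ and each $u_n'(0)^2$ is continuous under uniform convergence of the potential. The finitely many strict inequalities in Theorem \ref{Counter} therefore persist for large $k$.
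\end{remark}

\appendix

\section{Asymptotics of $D(z)D(e^{i\pi\kappa}z)$ along rays}\label{App}

\begin{lemma}\label{Ray}
Let $\beta>1/2$ and assume Hypothesis \ref{Hyp}. Let $0<\alpha<\pi-\pi\kappa/2$ with $\alpha+\pi\kappa\ne\pi$. Then
\[
R^{p/\beta}D(Re^{i\alpha})D(Re^{i(\alpha+\pi\kappa)})
\]
has a finite nonzero limit as $R\to\infty$. In particular, $\Im[L(z)+L(e^{i\pi\kappa}z)]$ is bounded on the ray $\arg z=\alpha$.
\end{lemma}

\begin{proof}
Let $z=Re^{i\theta}$ with $\theta\in(0,2\pi)\setminus\{\pi\}$, and put $y=x+(2\beta)^{-1}\ln R$. Equation \eqref{ODE} becomes
\begin{equation}\label{scaled}
-w''+(R^{-1/\beta}e^{2y}+p^2)w=e^{i\theta}e^{2\beta y}w .
\end{equation}
It has the solutions
\[
\varphi_R(y,\theta)=R^{p/(2\beta)}\varphi(x,z),\qquad\psi_R(y,\theta)=R^{-p/(2\beta)}\frac{w(x,z)}{D(z)},
\]
with $W(\psi_R,\varphi_R)=1$. For $R=\infty$, equation \eqref{scaled} is solved by the modified Bessel functions $I_{p/\beta}(t)$ and $K_{p/\beta}(t)$, where
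\[
t=t(y,\theta)=\beta^{-1}e^{i(\theta-\pi)/2}e^{\beta y}.
\]
By \eqref{phi}, $\varphi_R$ converges to a nonzero multiple of $I_{p/\beta}(t)$.

The spectral parameter $e^{i\theta}$ is nonreal. Hence, for every $Y>0$, the logarithmic derivative of $\psi_R$ at $y=0$ belongs to the Weyl disk of \eqref{scaled} for the interval $[0,Y]$. For fixed $Y$, these disks converge to the disk of the limiting equation as $R\to\infty$. That equation is in the limit point case at $+\infty$, since $I_{p/\beta}(t)$ is not square integrable there. Its disks therefore shrink, as $Y\to\infty$, to the point corresponding to $K_{p/\beta}(t)$. Together with the normalization $W(\psi_R,\varphi_R)=1$, this shows that $\psi_R$ converges to a nonzero multiple of $K_{p/\beta}(t)$. The convergence is locally uniform in $y\in\C$, by continuous dependence on coefficients and initial data.

The identity $W(w_{-1},w_0)=2i$ at $z=Re^{i\alpha}$ can be written as
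\[
W\big(\psi_R(\cdot+i\pi,\alpha+\pi\kappa),\psi_R(\cdot,\alpha)\big)=\frac{2i}{R^{p/\beta}D(Re^{i\alpha})D(Re^{i(\alpha+\pi\kappa)})}.
\]
Since $\kappa/2+\beta=1$, we have $t(y+i\pi,\alpha+\pi\kappa)=e^{i\pi}t(y,\alpha)$. The functions $K_\mu(t)$ and $K_\mu(e^{i\pi}t)=e^{-i\pi\mu}K_\mu(t)-i\pi I_\mu(t)$ are linearly independent. The left-hand side therefore has a finite nonzero limit.
\end{proof}

\end{document}
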